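\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Scattering for fourth-order NLS]
{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation below the $\dot H^{1/2}$-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} We study the focusing equation
\[
 i\pt_t u+\mu\Delta u-\Delta^2u=-|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d,\quad \mu\ge0,
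\]
without any symmetry assumption. Inui, Komada and Nishimura \cite{IKN} proved scattering below the ground state when $d\ge2$ and the critical regularity $s_c=d/2-4/(p-1)$ lies in $[1/2,2)$. For $1\le d\le4$ we prove it in the whole inter-critical range $p>1+8/d$. For $d\ge5$ we lower the bound $1/2$ to $\max\{1/4,\,1/2-3/(4\sqrt d)\}$. The main tool in low dimensions is a sharp Sobolev inequality in which $\|\Delta f\|_{L^2}^2$ is replaced by the covariance of the frequency $\xi$ and the velocity $|\xi|^2\xi$. It makes up for the lack of Galilean invariance in the virial argument.

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:4NLS}
 i\pt_t u+\mu\Delta u-\Delta^2u=-|u|^{p-1}u,\qquad u(0)=u_0\in H^2(\R^d),
\end{equation}
with $\mu\ge0$, which models laser beams subject to fourth-order dispersion \cite{Karpman,FIP}. We write $q=p+1$, $\|\cdot\|_r=\|\cdot\|_{L^r(\R^d)}$, and
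\[
 M(f)=\|f\|_2^2,\quad X(f)=\|\nabla f\|_2^2,\quad Y(f)=\|\Delta f\|_2^2,\quad N(f)=\|f\|_q^q .
\]
The flow conserves the mass $M$, the energy $E$ and the momentum $P$, where
\[
 E=\frac\mu2X+\frac12Y-\frac1qN,\qquad P(f)=\im\int_{\R^d}\overline f\,\nabla f\,dx .
\]
We always assume that the problem is inter-critical:
\begin{equation}\label{eq:inter}
 0<s_c<2,\qquad s_c:=\frac d2-\frac4{p-1}.
\end{equation}
For $d\le4$ this just says $p>1+8/d$. Two more exponents will be used throughout:
\[
 \sigma:=\frac{d(p-1)}2>4,\qquad \theta:=\frac{\sigma}{2q}=\frac{d}{d+4-2s_c}\in(0,1).
\]

For the defocusing equation, large data scattering goes back to Pausader \cite{P07}; see \cite{PX} for $d\le4$ and \cite{PS} for the $L^2$-critical power. In the focusing case ground states obstruct scattering. For $\omega>0$ define the action and the virial functional by
\[
 S_\omega=\frac\omega2M+E,\qquad K=\mu X+2Y-\frac\sigma qN .
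\]
A ground state $Q_\omega$ is a nonzero solution of $\omega Q-\mu\Delta Q+\Delta^2Q=|Q|^{p-1}Q$ with least action. Ground states exist and satisfy
\begin{equation}\label{eq:vc}
 m_\omega:=S_\omega(Q_\omega)=\inf\{S_\omega(f)\mid f\in H^2(\R^d)\setminus\{0\},\ K(f)=0\};
\end{equation}
see \cite{BN,BCGJ,IKN}. One expects scattering for all data in the potential well
\[
 \W_\omega:=\{f\in H^2(\R^d)\setminus\{0\}\mid S_\omega(f)<m_\omega,\ K(f)\ge0\}.
\]
The standing wave $e^{i\omega t}Q_\omega$ shows that the level $m_\omega$ cannot be raised.

For radial data and $d\ge2$ this was proved by Guo \cite{Guo} and Dinh \cite{Dinh}. For $\mu=0$, Komada \cite{Komada}, building on work with Masaki \cite{KoMa}, treated data invariant under a large enough group, including even data on $\R$. He also treated general data below the lower level $4^{-2/(p-1)}m_\omega$, in analogy with a result of Pausader--Shao \cite{PS}. The level $m_\omega$ was reached without symmetry by Inui--Komada--Nishimura \cite{IKN}, for $d\ge2$ and $s_c\ge1/2$. They left open the cases $d=1$ and $0<s_c<1/2$.

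Our main result settles these cases for $d\le4$, and covers part of them in every higher dimension.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\mu\ge0$, and let $p$ satisfy \eqref{eq:inter}. If $d\ge5$, assume also that
\begin{equation}\label{eq:high}
 s_c\ge s_*(d):=\max\Big\{\frac14,\ \frac12-\frac3{4\sqrt d}\Big\}.
\end{equation}
If $u_0\in\W_\omega$ for some $\omega>0$, then the solution $u$ of \eqref{eq:4NLS} is global, and there are $\phi^\pm\in H^2(\R^d)$ such that
\[
 \lim_{t\to\pm\infty}\|u(t)-e^{it(\mu\Delta-\Delta^2)}\phi^\pm\|_{H^2}=0 .
\]
\end{thm}

\begin{rem}
The theorem covers every integer $p$ satisfying \eqref{eq:inter}, in every dimension. Indeed, for $d\ge5$ such a power has $s_c\ge1/2$.
\end{rem}

\begin{rem}
We do not settle the range $d\ge5$, $0<s_c<s_*(d)$. The inequality that gives the full range for $d\le4$ is false when $d$ is large (Appendix \ref{sec:ap}), so it cannot give the full range in all dimensions.
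\end{rem}

We describe the proof. By the method of Kenig--Merle \cite{KM}, it suffices to rule out a solution in $\W_\omega$ that stays compact around a moving point $x(t)$. After a rotation, $P(u)$ is parallel to $e_1=(1,0,\dots,0)$. For $f\ne0$ let $b=P(f)/M(f)$ be the mean frequency. With the unitary Fourier transform and $h(\xi)=|\xi|^4+\mu|\xi|^2$, set
\begin{gather*}
 B_\epsilon=\operatorname{diag}(\epsilon,1,\dots,1),\qquad \sigma_\epsilon=\frac{(d-1+\epsilon)(p-1)}2,\\
 J_\epsilon(f)=\frac12\int_{\R^d}B_\epsilon(\xi-b)\cdot\nabla h(\xi)\,|\hat f(\xi)|^2d\xi-\frac{\sigma_\epsilon}qN(f).
\end{gather*}
The function $w=e^{-ib\cdot x}u$ has zero momentum. So, formally, for any path $x(t)$,
\[
 \frac d{dt}\im\int_{\R^d}\overline w\,B_\epsilon(x-x(t))\cdot\nabla w\,dx=2J_\epsilon(u(t)).
\]
The task is to find $\epsilon$ for which $J_\epsilon$ is positive in the well.

The choice $\epsilon=0$ is the virial identity orthogonal to the momentum, introduced by Pausader \cite{P10} and used in \cite{IKN}. We extend the scaling argument of \cite{IKN} to $0<\epsilon\le2/3$ by dilating frequencies about $b$. This gives \eqref{eq:high}, and the range $s_c\ge1/5$ when $d\le4$.

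For smaller $s_c$ we take $\epsilon=1$. This is the virial identity about the center of mass, which underlies \cite{PS,Komada}; see also \cite{HIN}. Here $J_1=\mu\tX+2\tY-\frac\sigma qN$, where
\[
 \tX(f)=\int_{\R^d}|\xi-b|^2|\hat f|^2d\xi,\qquad
 \tY(f)=\int_{\R^d}(\xi-b)\cdot|\xi|^2\xi\,|\hat f|^2d\xi .
\]
In \cite{PS,Komada}, $f$ is compared with a modulation of itself, and a constant factor is lost. The difficulty is that $\tY(f)$ can be smaller than $Y(e^{ia\cdot x}f)$ for every $a\in\R^d$. The next theorem shows that the sharp Sobolev constant
\[
 \Lambda(\alpha,\beta):=\inf_{g\in H^2\setminus\{0\}}\frac{\alpha M(g)+\beta X(g)+Y(g)}{\|g\|_q^2}\qquad(\alpha>0,\ \beta\ge0)
\]
nevertheless survives when $Y$ is replaced by $\tY$.

\begin{thm}\label{thm:ineq}
Let $1\le d\le4$ and $0<s_c\le1/5$. For all $f\in H^2(\R^d)\setminus\{0\}$, $\alpha>0$ and $\beta\ge0$,
\begin{equation}\label{eq:ineq}
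 \Lambda(\alpha,\beta)\|f\|_q^2\le\alpha M(f)+\beta\sqrt{X(f)\tX(f)}+\tY(f).
\end{equation}
\end{thm}

The loss left after a modulation comes from the asymmetry of $|\hat f|$ under $\xi\mapsto-\xi$. A function with asymmetric spectrum is far from being real, and for such a function the Sobolev inequality improves. We quantify this by averaging over the real parts of $e^{i\phi}f$, a classical device for comparing real and complex operator norms \cite{MZ}. The gain beats the loss unless the modulation needed is large, and in that case we compare $f$ with a Gaussian. No uniqueness, symmetry or nondegeneracy of ground states is needed.

Section \ref{sec:va} proves Theorem \ref{thm:ineq} and the positivity of $J_\epsilon$. Section \ref{sec:cc} recalls the compact critical solution, and Section \ref{sec:rig} excludes it.

\section{Variational analysis}\label{sec:va}

For $f\neq0$ we write $\E$ for the mean with respect to the probability measure $|\hat f|^2d\xi/M(f)$.

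\subsection{Positivity of $J_\epsilon$ for $\epsilon\le2/3$}

\begin{lem}\label{lem:aniso}
Let $0<\epsilon\le2/3$ and $\sigma_\epsilon\ge4+\epsilon^3/4$. If $f\in\W_\omega$ and $P(f)\in\R e_1$, then $J_\epsilon(f)>0$.
\end{lem}

\begin{proof}
Let $g=e^{-ib\cdot x}f$ and $f_t(x)=e^{(d-1+\epsilon)t/2}e^{ib\cdot x}g(e^{tB_\epsilon}x)$. This group of transformations preserves $M$ and $P$, and
\[
 S_\omega(f_t)=\frac{M(f)}2\big(\omega+\varphi(t)\big)-\frac{e^{\sigma_\epsilon t}}qN(f),\qquad
 \varphi(t)=\E\, h\big(b+e^{tB_\epsilon}(\xi-b)\big).
\]
The derivative at $t=0$ is $J_\epsilon(f)$. We claim that $\varphi''\le\sigma_\epsilon\varphi'$. By the group property it suffices to check this at $t=0$.

Write $v=\xi_1$, $w=\xi_1-b_1$ and $\rho^2=\xi_2^2+\dots+\xi_d^2$, so that $\E w=0$. The quadratic part of $h$ contributes $\mu(|b|^2+e^{2\epsilon t}\E w^2+e^{2t}\E\rho^2)$ to $\varphi$, and this satisfies the claim. Let $\varphi_4$ be the contribution of the quartic part. We have
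\[
 \E v^3w=\E(v^3-b_1^3)w=\E w^2\Theta,\qquad \Theta:=3v^2-3vw+w^2\ge w^2/4 .
\]
Differentiation at $t=0$ gives
\begin{align*}
 \tfrac14\varphi_4'&=\E\big[\rho^4+\rho^2(v^2+\epsilon vw)+\epsilon w^2\Theta\big]
 \ge\E\big[\rho^4-\tfrac{\epsilon^2}4\rho^2w^2+\tfrac\epsilon4w^4\big]\ge\tfrac67\E\rho^4,\\
 \tfrac14(4\varphi_4'-\varphi_4'')&=\E[V-U\rho^2],
\end{align*}
where $U=\epsilon^2w(v+w)-2v^2$ and $V=\epsilon w^2\big((4-\epsilon)\Theta-3\epsilon v^2\big)$. So it is enough to have $\frac67\cdot\frac{\epsilon^3}4\rho^4-U\rho^2+V\ge0$, which follows from $U_+^2\le\frac67\epsilon^3V$. The latter is clear if $w=0$, and otherwise we may take $w=1$ by homogeneity. Since $\epsilon\le2/3$,
\[
 U/\epsilon^2\le1+v-\tfrac92v^2\le\tfrac32-2v,\qquad V/\epsilon\ge8v^2-10v+\tfrac{10}3 .
\]
Finally,
\[
 \tfrac67\big(8v^2-10v+\tfrac{10}3\big)-\big(\tfrac32-2v\big)^2=\tfrac1{28}(80v^2-72v+17)>0 .
\]
This proves the claim.

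Thus $e^{-\sigma_\epsilon t}\frac d{dt}S_\omega(f_t)$ is non-increasing. If $J_\epsilon(f)\le0$, then $S_\omega(f_t)\le S_\omega(f)<m_\omega$ for all $t\ge0$. But $K(f)\ge0$, and $K(f_t)\to-\infty$ as $t\to\infty$ because $\sigma_\epsilon>4$. So $K(f_t)=0$ for some $t\ge0$, which contradicts \eqref{eq:vc}.
\end{proof}

\subsection{Controlling triples}

We say that a triple $(M',X',Y')$ of positive numbers \emph{controls} $f$ if
\[
 \Lambda(\alpha,\beta)\|f\|_q^2\le\alpha M'+\beta X'+Y'\quad\text{for all }\alpha>0,\ \beta\ge0 .
\]
Increasing an entry preserves this property. If $\|g\|_q\ge\|f\|_q$, then $(M(g),X(g),Y(g))$ controls $f$. The $L^q$-preserving dilation gives
\begin{equation}\label{eq:Lscale}
 \Lambda(\alpha,\beta)=\lambda^{4-4\theta}\Lambda(\lambda^{-4}\alpha,\lambda^{-2}\beta)\qquad(\lambda>0).
\end{equation}
Hence, if $(M',X',Y')$ controls $f$, so does
\begin{equation}\label{eq:triple}
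 \lambda^{-4\theta}(M',\lambda^2X',\lambda^4Y').
\end{equation}

\begin{lem}\label{lem:pass}
If $(M',X',Y')$ controls $f\ne0$, then for some $\lambda>0$
\[
 \frac12(\omega M'+\mu\lambda^2X'+\lambda^4Y')-\frac{\lambda^\sigma}qN(f)\ge m_\omega .
\]
\end{lem}

\begin{proof}
For $g\neq0$, the function $c\mapsto K(cg)$ vanishes at some $c>0$, so $m_\omega\le\max_{c>0}S_\omega(cg)$ by \eqref{eq:vc}. Taking the infimum over $g$ gives
\[
 m_\omega\le\Big(\frac12-\frac1q\Big)\Lambda(\omega,\mu)^{q/(q-2)} .
\]
Since $\sigma>4$, we can choose $\lambda$ with $\omega M'+\mu\lambda^2X'+\lambda^4Y'=\lambda^\sigma N(f)$. By \eqref{eq:triple} and $4\theta=2\sigma/q$, the left side is at least $\Lambda(\omega,\mu)(\lambda^\sigma N(f))^{2/q}$. Thus $\lambda^\sigma N(f)\ge\Lambda(\omega,\mu)^{q/(q-2)}$, and the lemma follows.
\end{proof}

In the next three subsections we assume $d\le4$ and $0<s_c\le1/5$, and we put $r=q/2$. For $d=1,2,3,4$ respectively,
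\begin{equation}\label{eq:ranges}
 \frac d{d+4}<\theta\le\frac5{23},\ \frac5{14},\ \frac5{11},\ \frac{10}{19}.
\end{equation}
Also $11/3<p\le53/13$ if $d=3$, and $3<p\le29/9$ if $d=4$.

\subsection{Functions with asymmetric spectrum}

Set
\[
 \kappa=\frac{11}{63}\ \ (d=1),\qquad \kappa=\frac15\ \ (d=2),\qquad \kappa=\frac{p-1}{4p}\ \ (d=3,4).
\]
For $g\in H^2(\R^d)$ with $M(g)=1$, define
\[
 \psi(\zeta)=\frac{|\hat g(\zeta)|^2-|\hat g(-\zeta)|^2}{|\hat g(\zeta)|^2+|\hat g(-\zeta)|^2},
\]
with $\psi=0$ where the denominator vanishes. For the mean $\E$ associated with $g$,
\begin{equation}\label{eq:odd}
 \E\,o=\E\,o\psi\quad\text{for every odd integrable function }o(\zeta).
\end{equation}

\begin{lem}\label{lem:phase}
Let $H(\zeta)=c(\alpha+\beta|\zeta|^2+|\zeta|^4)$ with $c,\alpha>0$ and $\beta\ge0$, and let $\Lambda_H=c\Lambda(\alpha,\beta)$. Then
\[
 \Lambda_H\|g\|_q^2\le\Big(1-\frac\kappa\theta\,\frac{\E H\psi^2}{\E H}\Big)^\theta\,\E H .
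\]
\end{lem}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over $\phi\in[0,2\pi]$ and $F_r(\gamma)=\langle(1+\gamma\cos\phi)^r\rangle$. The functions $g_\phi=\re(e^{i\phi}g)$ satisfy
\begin{gather*}
 \langle\|g_\phi\|_q^q\rangle=2^{-r}F_r(1)\|g\|_q^q,\\
 \int H|\hat g_\phi|^2d\zeta=\tfrac12\big(1+\gamma\cos(2\phi+\phi_0)\big)\E H,
\end{gather*}
for some $\phi_0$, where $\gamma\,\E H=|\int H(\zeta)\hat g(\zeta)\hat g(-\zeta)d\zeta|$. Apply the Sobolev inequality to $g_\phi$, raise it to the power $r$, and average. This gives
\[
 \Lambda_H\|g\|_q^2\le\Psi_r(\gamma)\,\E H,\qquad \Psi_r(\gamma):=\big(F_r(\gamma)/F_r(1)\big)^{1/r}.
\]
Moreover $\gamma\,\E H\le\E H\sqrt{1-\psi^2}$, so by Cauchy--Schwarz $1-\gamma^2\ge\E H\psi^2/\E H$. It remains to show that
\begin{equation}\label{eq:Psi}
 \Psi_r(\gamma)^{1/\theta}\le1-\frac\kappa\theta(1-\gamma^2)\qquad(0\le\gamma\le1).
\end{equation}

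First, $\Psi_r\le\Psi_{r_0}$ for $r\ge r_0>0$. Indeed, the functions
\[
 U=\frac{(1+\gamma\cos\phi)^{r_0}}{F_{r_0}(\gamma)},\qquad V=\frac{(1+\cos\phi)^{r_0}}{F_{r_0}(1)}
\]
have mean one, and both $U$ and $V/U$ are non-decreasing in $\cos\phi$. So $(V-U)(U-c_0)\ge0$ for some constant $c_0>0$. With $n=r/r_0$, convexity gives
\[
 \langle V^n-U^n\rangle\ge n\langle(U^{n-1}-c_0^{n-1})(V-U)\rangle\ge0,
\]
which is the asserted inequality.

Take $r_0=5$ if $d=1$, $r_0=3$ if $d=2$, and $r_0=r\in[2,3]$ if $d=3,4$. Then $r\ge r_0$ and $r_0\theta\ge1$. We claim that
\begin{equation}\label{eq:F}
 F_{r_0}(\gamma)/F_{r_0}(1)\le1-r_0\kappa(1-\gamma^2).
\end{equation}
For $r_0=5$ this follows from $F_5(\gamma)=1+5\gamma^2+\frac{15}8\gamma^4\le1+\frac{55}8\gamma^2$. For $2\le r_0\le3$ we have $\binom{r_0}{2j}\le0$ for $j\ge2$, so $F_{r_0}$ is a concave function of $\gamma^2$. By Wallis' formula,
\[
 \frac{F_{r_0}'(1)}{F_{r_0}(1)}=r_0\Big(1-\frac{F_{r_0-1}(1)}{F_{r_0}(1)}\Big)=\frac{r_0(r_0-1)}{2r_0-1}=2r_0\kappa .
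\]
So the right side of \eqref{eq:F} is the tangent line at $\gamma^2=1$, and \eqref{eq:F} holds. Raising \eqref{eq:F} to the power $1/(r_0\theta)\le1$ and using Bernoulli's inequality gives \eqref{eq:Psi}.
\end{proof}

\subsection{Comparison with Gaussians}

The following constants depend on $d$ and on a parameter $z\in(0,1]$. Only the column $k$ is used in this subsection.
\begin{equation}\label{eq:table}
\begin{array}{c|c|cccc}
 d&z&k&A_*&L&\nu\\ \hline
 1&\text{any}&3&2&4&1.8\\
 2&\text{any}&3&4/3&4&1.3\\
 3&z\le5/8&2.7&2/3&5.4&0.82\\
 3&z>5/8&1.9&0.55&4&0.82\\
 4&z\le5/8&1.9&0.35&5.4&0.44\\
 4&z>5/8&1.2&0.2&4&0.44
\end{array}
\end{equation}

We use three classical sharp inequalities. The first, due to Sz.-Nagy \cite{Nagy}, is $\|f\|_6^6\le4\pi^{-2}M(f)^2X(f)$ on $\R$. The second, due to Beckner \cite{Beckner}, says that for $2<q<\infty$ the quotient $\|f\|_q/\|\hat f\|_{q'}$ is maximized by Gaussians. The third, due to Lieb \cite{Lieb}, is that for $0<s<d/2$
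\begin{equation}\label{eq:Lieb}
\begin{gathered}
 \|f\|_{2d/(d-2s)}^2\le C_{d,s}\||\nabla|^sf\|_2^2,\\
 C_{d,s}=(4\pi)^{-s}\frac{\Gamma(d/2-s)}{\Gamma(d/2+s)}\Big(\frac{\Gamma(d)}{\Gamma(d/2)}\Big)^{2s/d}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:gauss}
Let $M(f)=X(f)=1$ and $z=\|\pt_1f\|_2^2$, and let $k$ be given by \eqref{eq:table}. If
\[
 Y_0\ge\Big(1+\frac2d\Big)k\qquad\text{and}\qquad Y(f)\le\frac{4(1+2z)}{4-z}\,Y_0,
\]
then $(1,\sqrt k,Y_0)$ controls $f$.
\end{lem}

\begin{proof}
Put $s=2\theta$. A real radial Gaussian $g$ with $M(g)=M'$ and $X(g)=X'$ has
\begin{equation}\label{eq:G}
\begin{gathered}
 Y(g)=\Big(1+\frac2d\Big)\frac{X'^2}{M'},\qquad \|g\|_q^2=\G M'^{1-s}X'^s,\\
 \G:=\Big(\frac{\pi d}2\Big)^{-s}r^{-d/q}.
\end{gathered}
\end{equation}
It suffices to find one with $M'\le1$, $X'=\sqrt k$, $Y(g)\le Y_0$ and $\|g\|_q\ge\|f\|_q$. For $d\le3$ we take $M'=1$, and we must show that
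\[
 k_f:=\big(\|f\|_q^2/\G\big)^{1/\theta}=\Big(\frac{\pi d}2\Big)^2r^{2/(r-1)}\|f\|_q^{2/\theta}\le k .
\]

\emph{The case $d=1$.} Since $\|f\|_\infty\le1$, we have $N(f)\le\|f\|_6^6\le4/\pi^2$. Using $16/\pi^4<1/6$, $\log y\le y/e$ and $r\ge5$, we get
\[
 k_f\le\frac{\pi^2}4\Big(\frac r6\Big)^{2/(r-1)}\le\frac{\pi^2}4e^{5/(12e)}<3 .
\]

\emph{The case $d=2$.} Here $2/q'=1+s$. The Gaussian with $M'=X'=1$ has $\|\hat g\|_{q'}^2=\pi^s(1+s)^{1+s}$. H\"older's inequality with the weight $1-s+s|\xi|^2$ gives
\[
 \|\hat f\|_{q'}^2\le\|(1-s+s|\xi|^2)^{-1}\|_{1/s}=\frac{\pi^s}{1-s}.
\]
By Beckner's inequality,
\[
 \log k_f\le\frac2s\big[-\log(1-s)-(1+s)\log(1+s)\big].
\]
The bracket is convex and vanishes at $s=0$, so the right side increases with $s$. At $s=5/7$ it is less than $0.93$. Hence $k_f<3$.

\emph{The case $d=3$.} Interpolation between $L^2$ and $L^6$ gives
\begin{equation}\label{eq:d3}
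 \|f\|_q^2\le C_{3,1}^sM(f)^{1-s}X(f)^s,\qquad C_{3,1}=\tfrac13(2/\pi)^{4/3}.
\end{equation}
Since $r\ge7/3$ and $r^{1/(r-1)}$ is decreasing, $k_f\le(2/\pi)^{2/3}(7/3)^{3/2}<2.64$. If $z>5/8$, we use instead $f_1(x)=2^{-1/q}f(x_1/2,x_2,\dots,x_d)$. In any dimension $\|f_1\|_q=\|f\|_q$, and
\begin{equation}\label{eq:squeeze}
 M(f_1)=2^{4\theta/d},\qquad X(f_1)\le\tfrac{17}{32}\,2^{4\theta/d},\qquad Y(f_1)\le2^{4\theta/d}\,Y(f).
\end{equation}
Applying \eqref{eq:d3} to $f_1$ gives $k_f<2.64\cdot2^{4/3}(17/32)^2<1.9$.

\emph{The case $d=4$.} Now $1<s\le20/19$. Take $M'=3k/(2Y_0)\le1$, so that $Y(g)=Y_0$. We must show that
\[
 k_f':=\Big[\frac{\|f\|_q^2}{\G}\Big(\frac3{2Y_0}\Big)^{s-1}\Big]^{1/(1-\theta)}\le k .
\]
By \eqref{eq:Lieb} and H\"older's inequality,
\begin{equation}\label{eq:d4}
 \|f\|_q^2\le C_{4,s}X(f)^{2-s}Y(f)^{s-1}.
\end{equation}
The function
\[
 l(s):=\log\frac{C_{4,s}}{\G}=\frac s2\log\frac32+\log\frac{\Gamma(2-s)}{\Gamma(2+s)}-(2-s)\log\Big(1-\frac s2\Big)
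\]
has $l(1)=\frac12\log\frac32<0.203$. The function $\Gamma'/\Gamma$ is increasing and concave, and its values at $1/2$, $1$, $3$ are $-1.963\ldots$, $-0.577\ldots$, $0.922\ldots$. So it exceeds $-0.73$ at $2-s$ and $0.92$ at $2+s$. Thus, on $[1,20/19]$,
\[
 l'(s)<0.203+0.73-0.92-\log2+1<1/3,
\]
and therefore $l(s)<0.221$. We also have
\[
 \frac1{1-\theta}\le\frac{19}9,\qquad \frac{s-1}{1-\theta}\le\frac19,\qquad e^{0.221\cdot19/9}<1.6 .
\]
If $z\le5/8$, then $Y(f)\le\frac83Y_0$, and \eqref{eq:d4} gives $k_f'\le1.6\cdot4^{1/9}<1.9$. If $z>5/8$, then $Y(f)\le4Y_0$. Applying \eqref{eq:d4} to $f_1$ and using \eqref{eq:squeeze} gives
\[
 k_f'\le1.6\cdot6^{1/9}\cdot2^{10/9}\,(17/32)^2<1.2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}

By homogeneity, rotation and \eqref{eq:Lscale}, we may assume that $M(f)=\tX(f)=1$ and $b=|b|e_1$. We must show that
\begin{equation}\label{eq:goal}
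 \big(1,\sqrt{1+|b|^2},\tY(f)\big)\ \text{controls }f.
\end{equation}

\emph{Step 1. Choice of a modulation.} Let $\eta=\xi-b$, so that $\E\eta=0$ and $\E|\eta|^2=1$. Put
\[
 z=\E\eta_1^2\in(0,1],\qquad G=1+2z,\qquad T=\E|\eta|^2\eta_1,\qquad Y_c=\E|\eta|^4 .
\]
Expanding $\xi=\eta+b$ gives
\[
 \tY(f)=\Pi(|b|),\qquad \Pi(t):=Y_c+3Tt+Gt^2 .
\]
Since $T=\E\eta_1(|\eta|^2-1)$, we have $T^2\le z(Y_c-1)$. In particular, for all $t$,
\begin{equation}\label{eq:Yc}
 \Pi(t)\ge Y_c-\frac{9T^2}{4G}\ge\frac{4-z}{4G}\,Y_c>0 .
\end{equation}

Let $t=2a$ minimize $\Pi$ on $[0,|b|]$, and set $A=a^2$ and $Y_0=\Pi(2a)$. Then
\begin{equation}\label{eq:slack}
 Y_0\le\tY(f),\qquad 4A\le|b|^2 .
\end{equation}
If $a=0$, the function $e^{-ib\cdot x}f$ shows that $(1,1,Y_0)$ controls $f$, and \eqref{eq:goal} follows. So let $a>0$. Then $\Pi'(2a)\le0$, which means that
\[
 T=-(G+\tau)a\quad\text{for some }\tau\ge G/3 .
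\]
The bound on $T^2$ now gives
\[
 Y_0=Y_c-A(2G+6\tau)\ge1+A\Big[\frac{(G+\tau)^2}z-2G-6\tau\Big].
\]
The bracket increases with $\tau\ge G/3$, because $G\ge3z$. Evaluating at $\tau=G/3$,
\begin{equation}\label{eq:Y0}
 Y_0\ge1+\frac49\Big(\frac4z+7-2z\Big)A\ge1+LA,
\end{equation}
with $L$ as in \eqref{eq:table}.

The frequency variable of $g=e^{iax_1-ib\cdot x}f$ is $\zeta=\eta+ae_1$. Write $\varrho=|\zeta|^2$. Direct expansion gives
\begin{equation}\label{eq:mom}
\begin{gathered}
 \E\zeta_1=a,\qquad \E\varrho\zeta_1=a(A-\tau),\qquad X_a:=\E\varrho=1+A,\\
 Y_a:=\E\varrho^2=Y_0+\ell,\qquad \ell:=A(A+2\tau).
\end{gathered}
\end{equation}
So $\ell$ is the loss that remains after this modulation. By \eqref{eq:Y0} and $\tau\ge G/3$,
\begin{equation}\label{eq:Ya}
 Y_a\ge1+\frac{16/z+34+4z}9A+A^2\ge1+6A+A^2 .
\end{equation}

\emph{Step 2. The case $A\ge A_*$.} Every row of \eqref{eq:table} satisfies
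\[
 (1+2/d)k\le1+LA_*,\qquad k\le1+4A_* .
\]
By \eqref{eq:Yc} and \eqref{eq:Y0}, Lemma \ref{lem:gauss} applies to $e^{-ib\cdot x}f$. Thus $(1,\sqrt k,Y_0)$ controls $f$, and \eqref{eq:goal} follows from \eqref{eq:slack}.

\emph{Step 3. The case $A\le A_*$: reduction to two symbols.} We shall prove that
\begin{equation}\label{eq:gain}
 (Y_0/Y_a)^\theta\,(1,X_a,Y_a)\ \text{controls }f .
\end{equation}
This suffices. Indeed, \eqref{eq:triple} with $\lambda^4=Y_0/Y_a\le1$ then shows that $(1,X_a,Y_0)$ controls $f$, and $X_a^2\le1+4A$ because $A\le2$.

Fix $\alpha$ and $\beta$. Choose $\lambda>0$ to minimize $\E H$, where
\[
 H=\lambda^{-4\theta}(\alpha+\beta\lambda^2\varrho+\lambda^4\varrho^2).
\]
Then $\E H\le\alpha+\beta X_a+Y_a$, and $\Lambda_H=\Lambda(\alpha,\beta)$ by \eqref{eq:Lscale}. We can write
\[
 \frac H{\E H}=w_0+w_1\frac\varrho{X_a}+w_2\frac{\varrho^2}{Y_a},\qquad w_j\ge0,\quad w_0+w_1+w_2=1 .
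\]
Minimality in $\lambda$ gives $w_1+2w_2=2\theta$. Therefore $H/\E H$ is a convex combination of
\[
 H_0=1-\theta+\theta\frac{\varrho^2}{Y_a},\qquad
 H_1=(1-2\theta)_++\vartheta\frac\varrho{X_a}+(2\theta-1)_+\frac{\varrho^2}{Y_a},
\]
where $\vartheta=\min\{2\theta,2-2\theta\}$. Let $\psi$ be the function associated with $g$. By Lemma \ref{lem:phase}, \eqref{eq:gain} follows once we show
\begin{equation}\label{eq:two}
 \frac\kappa\theta\,Y_a\,\E H_j\psi^2\ge\ell\qquad(j=0,1).
\end{equation}

\emph{Step 4. The symbol $H_0$.} Let $y=\sqrt{(1-\theta)Y_a/\theta}$, so that $H_0=\theta(y^2+\varrho^2)/Y_a$. Let $\zeta_\perp=(\zeta_2,\dots,\zeta_d)$. From
\[
 y^2+\varrho^2-2y|\zeta_\perp|^2=(y-\varrho)^2+2y\zeta_1^2
\]
and the arithmetic--geometric mean inequality,
\[
 8y\zeta_1^2(y-\varrho)^2\le(y^2+\varrho^2)(y^2+\varrho^2-2y|\zeta_\perp|^2).
\]
Since $\E(y^2+\varrho^2)=y^2/(1-\theta)$ and $\E|\zeta_\perp|^2=1-z$, this yields
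\[
 0<\E\frac{\zeta_1^2(y-\varrho)^2}{y^2+\varrho^2}\le\frac{y_1}{8(1-\theta)},\qquad y_1:=y-2(1-\theta)(1-z).
\]
By \eqref{eq:odd} and \eqref{eq:mom}, $\E\zeta_1(y-\varrho)\psi=a(y+\tau-A)$. Put $\kappa'=8\kappa(1-\theta)$. The Cauchy--Schwarz inequality gives
\[
 \frac\kappa\theta Y_a\,\E H_0\psi^2\ge A\,\frac{\kappa'(y+\tau-A)^2}{y_1}\ge A\Big(2(y+\tau-A)-\frac{y_1}{\kappa'}\Big).
\]
Hence \eqref{eq:two} holds for $j=0$ provided that
\begin{equation}\label{eq:c0}
 3A\le\Big(2-\frac1{\kappa'}\Big)y+\frac{1-z}{4\kappa}.
\end{equation}

By \eqref{eq:ranges}, $\kappa'>1$ for $d=1,2$. In the other two dimensions,
\[
 \kappa'=\frac{(p-1)(p+7)}{2p(p+1)}\ge\frac45\quad(d=3),\qquad
 \kappa'=\frac{4(p-1)}{p(p+1)}\ge\frac{360}{551}\quad(d=4).
\]
Also $(1-\theta)/\theta\ge\frac{18}5,\frac95,\frac65,\frac9{10}$ for $d=1,2,3,4$. It follows that $(2-1/\kappa')\sqrt{(1-\theta)/\theta}\ge\nu$, with $\nu$ as in \eqref{eq:table}. By \eqref{eq:Ya} and $4\kappa\le1$, condition \eqref{eq:c0} is implied by
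\[
 3A\le\nu\sqrt{1+6A+A^2}+1-z .
\]
After division by $A$ the right side is decreasing in $A$, so we need only check $A=A_*$. In the six rows of \eqref{eq:table}, the two sides compare as follows.
\[
\begin{array}{c|cccccc}
 \text{left side}&6&4&2&1.65&1.05&0.6\\ \hline
 \text{right side exceeds}&7.4&4.2&2.2&1.75&1.16&0.65
\end{array}
\]

\emph{Step 5. The symbol $H_1$.} We use \eqref{eq:odd}, \eqref{eq:mom} and Cauchy--Schwarz twice. First, $\E\zeta_1\psi=a$ gives $\E\psi^2\ge A/X_a$. Since $Y_a\ge\ell$,
\[
 Y_a\,\E\psi^2\ge\ell A/X_a .
\]
Second, $\E\zeta_1(2X_a-\varrho)\psi=a(2+A+\tau)$ and $\E(2X_a-\varrho)^2=Y_a$. Hence
\[
 Y_a\,\E\varrho\psi^2\ge A(2+A+\tau)^2\ge A(A+2\tau)(A+4)=\ell(A+4).
\]
Thus \eqref{eq:two} holds for $j=1$ provided that
\begin{equation}\label{eq:c1}
 \frac\kappa\theta\big[(1-2\theta)_+A+\vartheta(A+4)\big]\ge1+A .
\end{equation}

For $d\le3$ we have $\theta<1/2$, and \eqref{eq:c1} reads $(1-\kappa/\theta)A\le8\kappa-1$. For $d=1,2,3$ respectively,
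\[
 \frac\kappa\theta\ge\frac{253}{315},\ \frac{14}{25},\ \frac13,\qquad 8\kappa\ge\frac{88}{63},\ \frac85,\ \frac{16}{11}.
\]
So \eqref{eq:c1} holds for $A\le\frac{125}{62},\ \frac{15}{11},\ \frac{15}{22}$ respectively. For $d=4$, \eqref{eq:c1} reads $A+4\ge p(1+A)$, which holds for $A\le7/20$ because $p\le29/9$. In each case this includes all $A\le A_*$. The proof of Theorem \ref{thm:ineq} is complete.
\qed

\subsection{Positivity in the potential well}

\begin{lem}\label{lem:key}
Let $d$ and $p$ be as in Theorem \ref{thm:main}. There is $\epsilon\in(0,1]$ such that $J_\epsilon(f)>0$ for all $\omega>0$ and all $f\in\W_\omega$ with $P(f)\in\R e_1$.
\end{lem}

\begin{proof}
The condition $\sigma_\epsilon\ge4+\epsilon^3/4$ of Lemma \ref{lem:aniso} is equivalent to
\[
 16(2s_c-1+\epsilon)\ge\epsilon^3(d-2s_c).
\]
For $\epsilon=2/3$ it reads $s_c\ge(d+18)/110$. This covers $s_c\ge1/5$ when $d\le4$, and $s_c\ge1/4$ when $d\le9$. For $d\ge9$ and $\epsilon=2/\sqrt d$, it holds whenever $s_c\ge\frac12-\frac3{4\sqrt d}$.

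It remains to treat $d\le4$ and $s_c\le1/5$, where we take $\epsilon=1$. Suppose that $f\in\W_\omega$ and $J_1(f)\le0$. Let $f^\lambda=\lambda^{d/2}f(\lambda\cdot)$. For $0<\lambda\le1$,
\[
 \lambda\pt_\lambda S_\omega(f^\lambda)=K(f^\lambda)\ge\lambda^4K(f)\ge0,
\]
so $f^\lambda\in\W_\omega$. Since $\tY(f)>0$ by \eqref{eq:Yc} and $\sigma>4$, we have $J_1(f^\lambda)>0$ for small $\lambda$. Replacing $f$ by a suitable $f^\lambda$, we may assume that $J_1(f)=0$, that is,
\[
 \mu\tX+2\tY=\sigma N/q .
\]
By Theorem \ref{thm:ineq} and Lemma \ref{lem:pass}, there is $\lambda>0$ with
\[
 m_\omega\le\frac\omega2M+\frac\mu2\lambda^2\sqrt{X\tX}+\frac{\lambda^4}2\tY-\frac{\lambda^\sigma}qN .
\]
Now use $2\lambda^2\sqrt{X\tX}\le X+\lambda^4\tX$ and $\frac\sigma4\lambda^4-\lambda^\sigma\le\frac\sigma4-1$. We obtain
\[
 m_\omega\le\frac\omega2M+\frac\mu4X+\Big(\frac\sigma4-1\Big)\frac Nq=S_\omega(f)-\frac14K(f)<m_\omega,
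\]
a contradiction.
\end{proof}

\section{Concentration compactness}\label{sec:cc}

The reduction to a compact solution is already known in the whole range \eqref{eq:inter}. We quote it from \cite[Lemmas 2.1 and 3.1]{IKN}; see also \cite{Komada}.

\begin{lem}\label{lem:critical}
Let $d\ge1$, $\mu\ge0$, $\omega>0$, and assume \eqref{eq:inter}. Every solution of \eqref{eq:4NLS} with data in $\W_\omega$ is global, stays in $\W_\omega$, and is bounded in $H^2(\R^d)$.

If one of these solutions fails to scatter in some time direction, then there are a solution $u\in C(\R,H^2(\R^d))$ with $u(0)\in\W_\omega$ and a path $x(\cdot)\in C^1(\R,\R^d)$ with bounded derivative such that
\begin{equation}\label{eq:compact}
 \{u(t,\cdot+x(t))\mid t\in\R\}\ \text{is precompact in }H^2(\R^d).
\end{equation}
\end{lem}

\section{Rigidity}\label{sec:rig}

\begin{thm}\label{thm:rigidity}
Let $d$ and $p$ be as in Theorem \ref{thm:main}. No solution of \eqref{eq:4NLS} with data in $\W_\omega$ satisfies \eqref{eq:compact} for a $C^1$ path $x(\cdot)$ with bounded derivative.
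\end{thm}

\begin{proof}
Suppose that $u$ is such a solution. After a rotation, the conserved vector $b=P(u)/M(u)$ lies in $\R e_1$. Take $\epsilon$ from Lemma \ref{lem:key}. Every $f$ in the closure of the set \eqref{eq:compact} has the same mass, momentum and action as $u$, and has $K(f)\ge0$. So $J_\epsilon(f)>0$. By compactness and translation invariance, there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
 J_\epsilon(u(t))\ge\delta\qquad(t\in\R).
\end{equation}

Let $D=-i\nabla$. The function $w=e^{-ib\cdot x}u$ satisfies
\[
 i\pt_tw=h(D+b)w-|w|^{p-1}w,\qquad P(w(t))=0 .
\]
By \eqref{eq:compact} and the Sobolev embedding,
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\sup_{t\in\R}\int_{|x-x(t)|\ge R}\Big(\sum_{|\alpha|\le2}|\pt^\alpha w|^2+|w|^q\Big)dx=0 .
\end{equation}
Fix a real $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. For $R\ge1$ put
\[
 \Phi=\chi\Big(\frac{x-x(t)}R\Big)B_\epsilon(x-x(t)),\qquad Z=\frac12(\Phi\cdot D+D\cdot\Phi),
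\]
and
\[
 V_R(t)=\langle Zw,w\rangle_{L^2}=\im\int_{\R^d}\overline w\,\Phi\cdot\nabla w\,dx .
\]
Then $|V_R(t)|\lesssim_uR$, and
\begin{equation}\label{eq:virial}
\begin{split}
 V_R'(t)={}&\langle i[h(D+b),Z]w,w\rangle-\frac{p-1}{p+1}\int_{\R^d}(\operatorname{div}\Phi)|w|^q\,dx\\
 &-\im\int_{\R^d}\overline w\,\big((\dot x(t)\cdot\nabla)\Phi\big)\cdot\nabla w\,dx .
\end{split}
\end{equation}
As usual, this identity is justified by mollifying $w$ in space. The nonlinear term passes to the limit because the local theory gives $\nabla u\in L^1_{\rm loc}(\R,L^q)$; see \cite{P07,Dinh}.

The commutator is a differential operator of order at most four. After integration by parts, the first term in \eqref{eq:virial} has the form
\[
 \sum_{|\alpha|,|\beta|\le2}\int_{\R^d}c_{\alpha\beta}\,\pt^\alpha w\,\overline{\pt^\beta w}\,dx,
\]
where each $c_{\alpha\beta}$ is a fixed linear combination of derivatives of $\Phi$ of order at least one. These derivatives are bounded uniformly in $R\ge1$. On $|x-x(t)|<R$ they agree with those of $B_\epsilon(x-x(t))$.

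By \eqref{eq:tight} and the bound on $\dot x$, we may therefore replace $\Phi$ by $B_\epsilon(x-x(t))$ on the right of \eqref{eq:virial}. The error tends to $0$ as $R\to\infty$, uniformly in $t$. After this replacement, the three terms are
\[
 \int_{\R^d}B_\epsilon\eta\cdot\nabla h(\eta+b)|\hat w(\eta)|^2d\eta,\qquad
 -\frac{2\sigma_\epsilon}qN(u),\qquad -B_\epsilon\dot x(t)\cdot P(w)=0 .
\]
Their sum is $2J_\epsilon(u(t))$. By \eqref{eq:delta}, we can fix $R$ so large that $V_R'(t)\ge\delta$ for all $t$. This contradicts the boundedness of $V_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Global existence is part of Lemma \ref{lem:critical}. If scattering failed, that lemma would give a solution of the kind excluded by Theorem \ref{thm:rigidity}.
\end{proof}

\appendix
\section{Failure of \eqref{eq:ineq} in high dimensions}\label{sec:ap}

\begin{lem}
Fix $s_c\in(0,2)$. For all sufficiently large $d$, inequality \eqref{eq:ineq} fails for $\alpha=1-\theta$, $\beta=0$ and some $f\in H^2(\R^d)$.
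\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{eq:Lieb}, every $f\in H^2(\R^d)$ satisfies
\[
 \|f\|_q^2\le C_{d,2}^\theta M(f)^{1-\theta}Y(f)^\theta\le C_{d,2}^\theta\big(\alpha M(f)+Y(f)\big).
\]
So $\Lambda(\alpha,0)\ge C_{d,2}^{-\theta}$. Let $g$ be the Gaussian with $M(g)=X(g)=1$, so that $\|g\|_q^2=\G$ by \eqref{eq:G}. As $d\to\infty$ we have $\theta\to1$, $r^{-d/q}\to e^{-2}$, and $C_{d,2}\sim(\pi ed/2)^{-2}$ by Stirling's formula. Hence $C_{d,2}^{-\theta}\G\to1$.

Take $a=1/24$, $a'=1/4$ and
\[
 f_\delta(x)=e^{iax_1}g(x)+e^{ia'x_1}\delta^{d/2}g(\delta x).
\]
For fixed $d$, as $\delta\to0$, we have $\|f_\delta\|_q^2\to\G$, $M(f_\delta)\to2$ and
\[
 \tY(f_\delta)\to\Big(1+\frac2d\Big)(1+a^2)+\frac{a-a'}2\Big(\Big(1+\frac2d\Big)a+a^3-a'^3\Big).
\]
As $d\to\infty$, the last expression tends to a number less than $0.9991$, while $\alpha\to0$. So \eqref{eq:ineq} fails for $f_\delta$ when $d$ is large and $\delta$ is small.
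\end{proof}

This example concerns only the inequality. It does not produce a non-scattering solution.

\begin{thebibliography}{99}

\bibitem{Beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975).

\bibitem{BCGJ} D. Bonheure, J.-B. Casteras, T. Gou and L. Jeanjean, \emph{Strong instability of ground states to a fourth order Schr\"odinger equation}, Int. Math. Res. Not. (2019).

\bibitem{BN} D. Bonheure and R. Nascimento, \emph{Waveguide solutions for a nonlinear Schr\"odinger equation with mixed dispersion}, in: Contributions to Nonlinear Elliptic Equations and Systems, Birkh\"auser, 2015.

\bibitem{Dinh} V. D. Dinh, \emph{Dynamics of radial solutions for the focusing fourth-order nonlinear Schr\"odinger equations}, Nonlinearity 34 (2021).

\bibitem{FIP} G. Fibich, B. Ilan and G. Papanicolaou, \emph{Self-focusing with fourth-order dispersion}, SIAM J. Appl. Math. 62 (2002).

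\bibitem{Guo} Q. Guo, \emph{Scattering for the focusing $L^2$-supercritical and $\dot H^2$-subcritical biharmonic NLS equations}, Comm. Partial Differential Equations 41 (2016).

\bibitem{HIN} M. Hamano, T. Inui and K. Nishimura, \emph{Scattering for the quadratic nonlinear Schr\"odinger system in $\R^5$ without mass-resonance condition}, arXiv:1903.05880.

\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{Karpman} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996).

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

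\bibitem{Komada} K. Komada, \emph{Scattering of group-invariant solutions below the ground state for the fourth-order NLS}, arXiv:2609.33381.

\bibitem{KoMa} K. Komada and S. Masaki, \emph{Scattering for the focusing, $L^2$-supercritical fourth-order NLS in one dimension}, arXiv:2306.12068.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).

\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. 32 (1939).

\bibitem{P07} B. Pausader, \emph{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ. Equ. 4 (2007).

\bibitem{P10} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. 59 (2010).

\bibitem{PS} B. Pausader and S. Shao, \emph{The mass-critical fourth-order Schr\"odinger equation in high dimensions}, J. Hyperbolic Differ. Equ. 7 (2010).

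\bibitem{PX} B. Pausader and S. Xia, \emph{Scattering theory for the fourth-order Schr\"odinger equation in low dimensions}, Nonlinearity 26 (2013).

\bibitem{Nagy} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941).

\end{thebibliography}

\end{document}
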